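\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ptl}{\partial}
\newcommand{\na}{\nabla}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short classification of multiplicative Poisson $\lambda$-brackets in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
De Sole, Kac, Valeri and Wakimoto classified the multiplicative Poisson $\la$-brackets in one difference variable up to order 5 by solving the Jacobi identity order by order. We give a short proof that treats all orders at once. A bracket which is not of general type determines a divisor of $1+z^n$. A change of frame built from this divisor makes the leading coefficient constant, and three families remain. The list up to order 5 is read off from the divisors of degree 1 and 2.

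\section{Introduction}

Multiplicative Poisson vertex algebras (PVA) were introduced in \cite{DSKVW18} as the algebraic setting for Hamiltonian differential-difference equations. Let $\V$ be an algebra of functions of the variables $u_i=S^i(u)$, $i\in\ZZ$, where $S$ is the shift. A skewsymmetric multiplicative $\la$-bracket of order $N$ on $\V$ is determined by
\[
\{u_\la u\}=\sum_{k\in\ZZ}\la^kf_k=\sum_{k=1}^N\big(\la^k-(\la S)^{-k}\big)f_k,\qquad f_k\in\V,\ f_N\neq0,
\]
through the formulas
\begin{equation}\label{e1.1}
\{a_\la b\}=\sum_{n\in\ZZ}\la^n\{b,S^na\},\qquad
\{a,b\}=\sum_{i,j\in\ZZ}S^i(f_{j-i})\frac{\ptl a}{\ptl u_i}\frac{\ptl b}{\ptl u_j}.
\end{equation}
It is called \emph{Poisson} if $\{a_\la\{b_\mu c\}\}-\{b_\mu\{a_\la c\}\}=\{\{a_\la b\}_{\la\mu}c\}$. The coefficient of $\la^m\mu^n$ in this identity is the ordinary Jacobi identity of $\{\cdot\,,\cdot\}$ for $S^ma$, $S^nb$, $c$. So the problem is to find all shift-invariant Poisson brackets of finite range on a lattice.

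The main theorem of \cite{DSKVW18} solves this problem for $N\le5$. To state it, fix a non-zero function $g=g(u)$, write $f_k=g(u)g(u_k)h_k$, and list only the non-zero $h_k$ with $k\geq1$. Let $\epsilon^{N-1}=-1$, and let $F_j(u)\ne0$ satisfy $gF_j'=\epsilon^{j-1}F_j$. The bracket $C_{N,\epsilon}$ of \emph{complementary type} is
\[
h_{N-2}=\Phi,\quad h_{N-1}=(\epsilon^{N-2}+\epsilon^{2-N}S)\Phi,\quad h_N=S\Phi,\qquad \Phi=F_1(u)\cdots F_{N-1}(u_{N-2}),
\]
where $h_{N-2}$ is omitted if $N=2$. Let $F(u)\neq0$ satisfy $gF'=F$, and let $c$ denote a constant. The theorem says that, for a suitable $g$, a Poisson $\la$-bracket of order at most 5 is of one of these types:
\begin{enumerate}
\item[(i)] \emph{general type}: all $h_k$ are constants;
\item[(ii)] a multiple of $C_{N,\epsilon}$;
\item[(iii)] a linear combination of $C_{N,\epsilon}$, with $N=2$ or $3$, and the bracket $h_1=1$;
\item[(iv)] a linear combination of $C_{2,-1}$ and $C_{4,-1}$;
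\item[(v)] a linear combination of the bracket $h_2=1$ and the bracket $h_2=(1+S^2)F$, $h_4=S^2F$;
\item[(vi)] a multiple of the bracket
\begin{gather*}
h_1=c\Psi-c^2,\qquad h_2=\Phi+c(\epsilon^2+\epsilon^{-2}S)\Psi,\\
h_3=(\epsilon^2+\epsilon^{-2}S)\Phi+cS\Psi,\qquad h_4=S\Phi,
\end{gather*}
where $\epsilon^3=-1\neq\epsilon$, $\Psi=F_1(u)F_3(u_1)$ and $\Phi=\Psi\, S\Psi$ (that is, $F_2=F_1F_3$);
\item[(vii)] a linear combination of the bracket $h_1=h_2=1$ and the bracket
\begin{gather*}
h_1=\Phi,\qquad h_2=-(\epsilon+\epsilon^{-1}S)\Phi,\qquad h_3=(\epsilon^{-1}+S+\epsilon S^2)\Phi,\\
h_4=-(\epsilon S+\epsilon^{-1}S^2)\Phi,\qquad h_5=S^2\Phi,
\end{gather*}
where $\epsilon^3=1\ne\epsilon$, $\Phi=G(u)F(u_1)$ and $gG'=\epsilon G\neq0$;
\item[(viii)] a multiple of the bracket
\begin{gather*}
h_1=\Phi+c(1+S)F+c^2,\qquad h_2=-(1+S)\Phi-c(1+S+S^2)F-c^2,\\
h_3=(1+S+S^2)\Phi+c(S+S^2)F,\qquad h_4=-(S+S^2)\Phi-cS^2F,\qquad h_5=S^2\Phi,
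\end{gather*}
where $\Phi=F(u)F(u_1)$.
\end{enumerate}

In \cite{DSKVW18} the Jacobi identity is expanded into $N^2$ equations. These are solved case by case for $N\le4$, and the longer computation for $N=5$ is omitted. Our purpose is to prove the whole theorem, including $N=5$, by one short argument in which the order plays no role.

The answer is simplest in terms of bivectors. Put $D_i=g(u_i)\ptl/\ptl u_i$ and $h_{ij}=S^i(h_{j-i})$, so that the bracket $\{\cdot\,,\cdot\}$ is $\pi=\sum_{i<j}h_{ij}D_i\wedge D_j$. Let $\xi(z)=\xi_0+\dots+\xi_pz^p$ have constant coefficients, with $p\ge1$ and $\xi_0\xi_p\neq0$. Put
\[
\xi^*(z)=\xi(z^{-1}),\qquad \na_i=\sum_{s=0}^p\xi_sD_{i+s},\qquad \La_m(X)=\sum_{i\in\ZZ}S^i(X)\,\na_i\wedge\na_{i+m}.
\]
A function $X$ has \emph{weight} $\sum\tau_lz^l$ if the $\tau_l$ are constants and $\na_lX=\tau_lX$ for all $l$. If $R(z)=-R(z^{-1})$ is a rational function such that $R\xi\xi^*=\sum c_kz^k$ is a Laurent polynomial, put $\pi_R=\sum_{i<j}c_{j-i}D_i\wedge D_j$. Divisibility always refers to Laurent polynomials. Consider the following three families:
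\begin{enumerate}
\item[(A)] finite sums $\sum_m\La_m(X_m)$ over those $m\geq1$ for which $\xi\mid1+z^m$, where $X_m$ has weight $1+z^m$;
\item[(B)] $\La_n(X)+c\,\pi_R$, where $\xi\mid1+z^n\mid\xi\xi^*$, $X$ has weight $1+z^n$, and $R=\frac{1-z^n}{1+z^n}$;
\item[(C)] multiples of $\La_{3d}(Y\,S^dY)+\La_{2d}(Y)+\pi_R$, where $\theta=1-z^d+z^{2d}$ with $d\geq 1$, $\xi\mid\theta\mid\xi\xi^*$, $Y$ has weight $\theta$, and $R=\frac{1-z^{2d}}{\theta}$.
\end{enumerate}
We prove that these families and the general type are exactly the Poisson $\la$-brackets of all orders (Theorem \ref{th5.1}). The list (i)--(viii) is the case $N\le5$ (Theorem \ref{th6.1}).

The idea is as follows. A bracket with constant leading coefficient is easy to determine (Section 3). A non-constant leading coefficient produces a divisor $\xi$ of some $1+z^n$ (Section 4). Up to a constant bivector, $\pi$ can be rewritten in terms of the $\na_i$. After a rescaling its leading coefficient is then constant, so Section 3 applies a second time (Section 5). Informally, we undo the Miura transformation $\int du/g=\xi(S^{-1})y$ and pass to the variable $w=e^{-y}$.

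The closest earlier work, besides \cite{DSKVW18}, is that of Parodi \cite{P12}, who studied these lattice brackets in arbitrary order, following Dubrovin \cite{D89}. The normalization by $g$ and the exponential form of the leading coefficient appear in both \cite{P12} and \cite{DSKVW18}, and Lemma \ref{lem2.3} is in \cite{DSKVW18}. Parodi also obtained the relation $p+n=N$ of Lemma \ref{lem4.1} and stated Corollary \ref{cor3.2}. He found the brackets $\La_n(X)$, with determinantal equations in place of the condition $\xi\mid1+z^n$, and related them to the cubic Volterra bracket by a linear Miura map. He sets aside the terms that are not shifts of the leading coefficient, so his formula does not include, for instance, (vi) and (viii) with $c\ne0$. Casati and Wang \cite{CW20} reduced many of the brackets (i)--(viii) to constant form by changes of variables. Splitting a bracket into a log-canonical part and terms of definite weight is a familiar device, see e.g.\ \cite{LM25}. None of these results is assumed below. The new steps are Proposition \ref{prop3.1}, Lemma \ref{lem4.2} and Proposition \ref{prop4.3}. We have not found Theorem \ref{th5.1} in the literature.

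\section{Algebras of difference functions and the Jacobi identity}

The base field $\FF$ has characteristic 0. An \emph{algebra of difference functions} is a commutative algebra $\V\supset\FF[u_i\,|\,i\in\ZZ]$ to which $S$ extends as an automorphism and the $\ptl_i=\ptl/\ptl u_i$ extend as commuting derivations. One requires that $S\ptl_i=\ptl_{i+1}S$ and that each element is killed by almost all $\ptl_i$. An element is a \emph{quasiconstant} if it is killed by all $\ptl_i$, and a \emph{constant} if it is fixed by $S$. Constants are quasiconstants. We assume:
\begin{enumerate}
\item[(H)] $\V$ has no zero divisors, and every quasiconstant of its field of fractions $\K$ is a constant.
\end{enumerate}
Let $\cC$ be the field of constants of $\K$. The functions $g,F,\dots$ are allowed to lie in an extension of $\K$ satisfying (H). The next lemma, which is only bookkeeping, provides such extensions.

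\begin{lemma}\label{lem2.1}
Let $\varphi=\varphi(u)\in\K$. There is an extension of $\K$ which satisfies (H), has algebraically closed field of constants, and contains a non-zero $y=y(u)$ with $y'=\varphi y$.
\end{lemma}
\begin{proof}
We follow the Picard--Vessiot construction. Since $\cC$ is algebraically closed in $\K$, we may first replace $\K$ by the field $\K\otimes_\cC\overline{\cC}$. Let $\cR=\K[y_i^{\pm1}]$, with $Sy_i=y_{i+1}$ and $\ptl_iy_j=\delta_{ij}\varphi(u_j)y_j$. Let $\Gamma$ be the group of quasiconstant monomials $k\prod y_i^{e_i}$, $k\in\K^\times$. If $S\gamma/\gamma\in\cC^\times$ for some $\gamma\in\Gamma$, then all $e_i$ vanish, so $S\gamma=\gamma$. Hence the identity map of the divisible group $\cC^\times$ extends to an $S$-invariant homomorphism $\sigma:\Gamma\to\cC^\times$.

The ring $\cR'=\cR/(\gamma-\sigma(\gamma))_{\gamma\in\Gamma}$ has a $\K$-basis of monomials representing the classes modulo $\K^\times\Gamma$. In particular its quasiconstants are $\cC$. A shortest non-zero element of a differential ideal, divided by one of its terms, is a quasiconstant. So $\cR'$ has no proper non-zero differential ideals. It is therefore a domain, because minimal primes are differential in characteristic 0. The denominators of a quasiconstant fraction form a differential ideal, so the fraction lies in $\cR'$. Thus the field of fractions of $\cR'$ is as required.
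\end{proof}

\begin{remark}\label{rem2.2}
In \cite{DSKVW18} the condition on quasiconstants is stated for $\V$, and $g$ is taken in $\V$. The proofs there apply the condition to quotients and define $g$ as the exponential of an integral, and the theorem has to be read in this way, as above. Indeed, if $\V$ is generated by the $u_i$ and $e^{u_i+u_{i+1}}$, then the bracket $f_1=e^{u+u_1}$ requires $g\notin\V$. Next, let $\V=\FF[u_i,v_i,t_i]$, where $v_i$ and $t_i$ are the shifts of two independent solutions of $y'=y$. Its quasiconstants are $\FF$, but $t_0/v_0$ violates (H). The bracket $f_1=v_0v_1$, $f_2=v_0t_2$ is Poisson, since its coefficients with respect to the $v_i\ptl_i$ are quasiconstants. As $\ptl_1f_2=0$, it could only be of type (i). It is not, because $f_2Sf_2/(f_1S^2f_1)=t_2t_3/(v_2v_3)$ is not a constant.
\end{remark}

By a \emph{frame} in a field with an automorphism $S$ we mean linearly independent commuting derivations $D_i$, $i\in\ZZ$, such that $SD_i=D_{i+1}S$ and each element is killed by almost all $D_i$. We say that $a$ \emph{depends on} $x_l$ if $D_la\neq0$, and that $a$ is a quasiconstant if it depends on no $x_l$. Here the $x_l$ are only symbols. If $e\neq0$ depends only on $x_0$, then the $S^i(e)D_i$ form the \emph{rescaled} frame.

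All our bivectors $\pi=\sum_{i<j}h_{ij}D_i\wedge D_j$ satisfy $h_{ji}=-h_{ij}$ and $Sh_{ij}=h_{i+1,j+1}$, and have finite \emph{order} $N=\max\{k\,|\,h_{0k}\ne0\}$. We put $E_i=h_{i,i+N}$, $E=E_0$, and
\[
\{a,x_k\}=-\{x_k,a\}=\sum_lD_l(a)h_{lk},\qquad \{a,\cdot\}=\sum_k\{a,x_k\}D_k .
\]
The Jacobiator $\{\{a,b\},c\}+\text{cyclic}$ is the trivector
\begin{equation}\label{e2.1}
J(\pi)=\sum_{i<j}\{h_{ij},\cdot\}\wedge D_i\wedge D_j=\sum_{i<j<k}J_{ijk}\,D_i\wedge D_j\wedge D_k,
\end{equation}
where $J_{ijk}=\{h_{ij},x_k\}+\{h_{jk},x_i\}+\{h_{ki},x_j\}$. A rescaling of the frame multiplies each $J_{ijk}$ by a non-zero factor. We call the equations $J_{ijk}=0$ with $i<j<k$ and $k-i>N$ the \emph{outer identities}. They read
\begin{equation}\label{e2.2}
\{x_i,h_{jk}\}=\{h_{ij},x_k\}.
\end{equation}
Both the Jacobi identity and the outer identities are preserved by the \emph{reflection}, which replaces $S$, $D_i$, $h_{ij}$ by $S^{-1}$, $D_{-i}$, $h_{-j,-i}$.

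\begin{lemma}\label{lem2.3}
If the outer identities hold and $i<j$, then $h_{ij}$ depends only on $x_i,\dots,x_j$.
\end{lemma}
\begin{proof}
If the last variable on which $h_{ij}$ depends is $x_l$ with $l>j$, then \eqref{e2.2} for $(i,j,l+N)$ gives $0=E_l\,D_lh_{ij}$, a contradiction. The lower bound follows by reflection.
\end{proof}

We use this lemma constantly and without reference.

\section{Brackets with constant leading coefficient}

The following proposition holds in any frame and does not use (H).

\begin{proposition}\label{prop3.1}
Suppose that the outer identities hold and that $E$ is a quasiconstant. Then either all $h_{0k}$ are quasiconstants, or $N=3d$ and the only exception with $k>0$ is $h_{0,2d}$. In the latter case $h_{0,2d}=r$ depends only on $x_d$, and $D_dr$ is a non-zero quasiconstant.
\end{proposition}
\begin{proof}
Suppose that some $h_{0k}$ is not a quasiconstant. Let $M=N-d$ be the largest such $k$, and put $r=h_{0M}$. For $0\le l\le d$ and $k>l$, identity \eqref{e2.2} for $(l-N,0,k)$ is
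\[
\sum_{j=0}^{l}h_{l-N,j}\,D_jh_{0k}=\{h_{l-N,0},x_k\}.
\]
The right side vanishes for $l<d$, so by induction $D_lh_{0k}=0$ for $l<\min(d,k)$. Together with the reflected statement, this shows that
\begin{equation}\label{e3.1}
h_{0k}\ \ (k>0)\ \text{ depends only on the $x_l$ with } d\le l\le k-d .
\end{equation}
In particular $M\geq2d$. The identity with $l=d$ now becomes
\begin{equation}\label{e3.2}
E_{-M}\,D_dh_{0k}=\sum_{j=d}^{M-d}S^{-M}(D_jr)\,h_{j-M,k},\qquad k>d .
\end{equation}
For $k=M$ only the term $j=M-d$ survives:
\begin{equation}\label{e3.3}
E_{-M}\,D_dr=E_{-d}\,S^{-M}(D_{M-d}r).
\end{equation}
The two sides depend on disjoint sets of variables, so $D_dr$ is a quasiconstant.

Let $x_s$ and $x_t$ be the first and last variables on which $r$ depends. If $t>d$, take $k=t$ in \eqref{e3.2}. The factors $S^{-M}(D_jr)$ involve no variable beyond $x_{t-M}$. The $h_{j-M,t}$ with $j<t$ are quasiconstants, while $h_{t-M,t}=S^{t-M}r$ depends on $x_{s+t-M}$. Hence $h_{0t}$ depends on $x_{s+t-M}$, and \eqref{e3.1} gives $s+t-M\geq d$. By reflection, $s<M-d$ implies $s+t-M\le-d$. These conclusions are incompatible, so $t=d$ or $s=M-d$. That is, $r$ depends only on $x_d$ or only on $x_{M-d}$. By \eqref{e3.3} it depends on both or on neither, so $M=2d$. The remaining claims follow from \eqref{e3.1}.
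\end{proof}

\begin{corollary}\label{cor3.2}
If $J(\pi)=0$ and $E$ is a quasiconstant, then all $h_{ij}$ are quasiconstants.
\end{corollary}
\begin{proof}
In the exceptional case we would have $J_{0,d,3d}=-r\,S^d(D_dr)\neq0$.
\end{proof}

\section{Brackets with non-constant leading coefficient}

Let \eqref{e1.1} be a Poisson $\la$-bracket of order $N\geq 1$, and assume (H). Identity \eqref{e2.2} for $(0,N,2N)$ in the frame $\ptl_i$ says that $\ptl_Nf_N/f_N=S^N(\ptl_0f_N/f_N)$. The two sides have only the variable $u_N$ in common, so $\varphi=\ptl_0f_N/f_N$ depends only on $u$. Choose $g(u)\ne0$ with $g'=\varphi g$ by Lemma \ref{lem2.1}, and pass to the frame $D_i=g(u_i)\ptl_i$. Then $D_0E=D_NE=0$. Put
\[
a_l=D_lE/E,\qquad A(z)=\sum_{l=1}^{N-1}a_lz^l .
\]
If $A=0$, the bracket is of general type by Corollary \ref{cor3.2}. In the rest of this section $A=a_pz^p+\dots+a_nz^n$, with $1\le p\le n$ and $a_pa_n\neq0$.

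\begin{lemma}\label{lem4.1}
The $a_l$ are constants, $p+n=N$, and
\begin{equation}\label{e4.1}
D_jh_{0j}=\sum_la_lh_{0,j+l}\qquad\text{for } j\geq1 .
\end{equation}
Moreover, there is a polynomial $\xi\in\cC[z]$ of degree $p$, with $\xi(0)\neq0$, such that
\begin{equation}\label{e4.2}
A\,\xi^*=1+z^n,\qquad \sum_kD_n(h_{0k})z^k=a_pa_nE\,z^n\xi(z).
\end{equation}
\end{lemma}
\begin{proof}
For $i<0$, identity \eqref{e2.2} for $(i,0,N)$ is $D_0h_{i0}=\sum_la_lh_{il}$. For $i=m-N$ with $0<m<N$ it gives
\[
a_mE_{m-N}=D_0h_{m-N,0}-\sum_{l<m}a_lh_{m-N,l}.
\]
By induction on $m$, it follows that $a_m$ depends only on the $x_l$ with $l<m$. By reflection it depends only on those with $l>m$. So $a_m$ is a constant, and \eqref{e4.1} follows by a shift.

For $j=N-p$, equation \eqref{e4.1} is $D_{N-p}h_{0,N-p}=a_pE$. Since $E$ depends on $x_n$, we get $n\le N-p$, and reflection gives equality.

Let $\eta(z)=\sum_kD_n(h_{0k})z^k$. Its lowest term is $a_pEz^n$, as just computed, and its highest term is $a_nEz^N$. So $A(z^{-1})\eta(z)$ is a polynomial of degree $n$ whose two extreme coefficients equal $a_pa_nE$. For $0<j<n$ its coefficient of $z^j$ is $D_nD_jh_{0j}=0$, by \eqref{e4.1}. Thus $A(z^{-1})\eta(z)=a_pa_nE(1+z^n)$, and $\xi=(1+z^{-n})/A(z^{-1})$ satisfies \eqref{e4.2}.
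\end{proof}

In particular $\xi$ divides $1+z^n$, so it has $p$ distinct non-zero roots.

\begin{lemma}\label{lem4.2}
If $\xi(\zeta)=0$, then $P_0=\sum_{k\in\ZZ}\zeta^kh_{0k}$ is a constant.
\end{lemma}
\begin{proof}
Multiply $A\xi^*=1+z^n$ by $(\zeta z)^{p+1}/(1-\zeta z)$. Since $\zeta^n=-1$, we obtain $A(z)\sum_{j=1}^p\beta_jz^j=\sum_{k=p+1}^N\zeta^kz^k$ for some constants $\beta_j$. By \eqref{e4.1},
\[
\sum_{k>p}\zeta^kh_{0k}=\sum_{j=1}^p\beta_jD_jh_{0j}.
\]
Hence $P_0$ depends on no $x_l$ with $l>p$.

Put $P_i=\sum_k\zeta^kh_{ik}=\zeta^iS^iP_0$. The equation $\sum_k\zeta^kJ_{ijk}=0$ is
\begin{equation}\label{e4.3}
\sum_lP_l\,D_lh_{ij}=\{x_i,P_j\}+\{P_i,x_j\}.
\end{equation}
Suppose that $P_0$ is not a constant, and let $s$ be the largest $|l|$ such that $D_lP_0\neq0$. If $s=0$, then \eqref{e4.3} for $(0,N)$ gives $\sum_la_lP_l=D_NP_N+D_0P_0$. Applying $D_p$, we get $D_pP_p=0$, a contradiction.

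So $s>0$, and \eqref{e4.3} for $(0,N+s)$ gives
\[
E_0\,D_NP_{N+s}+E_s\,D_sP_0=0 .
\]
At least one term is non-zero, hence both are. Therefore $s\le p$, and $E_s/E_0$ depends on no $x_l$ with $s<l<N$. The latter means that $a_{l-s}=a_l$ for $s<l<N$. Taking $l=p$ rules out $s<p$. So $s=p$ and $(1-z^p)A=a_pz^p-a_nz^N$, and $z=1$ gives $a_p=a_n$. Then $A$ divides both $1-z^n$ and $1+z^n$, so it is a monomial, and $n=p=s$. But $D_nP_0=0$ by \eqref{e4.2}, a contradiction.
\end{proof}

The $\na_i=\sum_s\xi_sD_{i+s}$ form a frame, and $\La_m(X)$, with $m\geq 1$ and $X\neq 0$, has order $m+p$ and leading coefficient $\xi_0\xi_pX$ in the frame $D_i$. Subtracting leading terms one after another, we can write
\begin{equation}\label{e4.4}
\pi=\pi_0+\chi,\qquad \chi=\sum_{i<j}\chi_{ij}\na_i\wedge\na_j=\sum_{m=1}^n\La_m(\chi_{0m}),
\end{equation}
where $\pi_0=\sum_{i<j}h^0_{ij}D_i\wedge D_j$ has order at most $p$, and $\chi_{0n}=E/(\xi_0\xi_p)$.

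\begin{proposition}\label{prop4.3}
The coefficients of $\pi_0$ are constants. The bivector $\chi$, which has order $n$ in the frame $\na_i$, satisfies the outer identities in that frame.
\end{proposition}
\begin{proof}
If $\xi(\zeta)=0$, the linear form $D_k\mapsto\zeta^k$ kills every $\na_i$. So $P_0=\sum_{k=1}^p(\zeta^k-\zeta^{-k}S^{-k})h^0_{0k}$. Suppose that $h^0_{01},\dots,h^0_{0p}$ are not all constant, and let $x_l$ be the last variable on which any of them depends. By Lemma \ref{lem4.2}, $\sum_{k=1}^p\zeta^kD_lh^0_{0k}=0$ for $p$ distinct non-zero values of $\zeta$. Hence all $D_lh^0_{0k}$ vanish, a contradiction.

It follows that $\sum D_l(\chi_{ij})\na_i\wedge\na_j=\sum D_l(h_{ij})D_i\wedge D_j$, both sums being finite. The right side vanishes modulo the $D_k$ with $k\le l$. Modulo these $D_k$, the $\na_i$ with $i+p\le l$ vanish and the others remain linearly independent. So $D_l\chi_{ij}=0$ for $i<j$ and $l<i+p$. Working modulo the $D_k$ with $k\geq l$, we find in the same way that $D_l\chi_{ij}=0$ for $l>j>i$. Thus $\chi_{ij}$ depends only on $x_{i+p},\dots,x_j$.

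Since $\pi_0$ is constant, \eqref{e2.1} gives
\begin{equation}\label{e4.5}
J(\pi)=J(\chi)+\sum_{i<j}\{\chi_{ij},\cdot\}_0\wedge\na_i\wedge\na_j ,
\end{equation}
where $\{\cdot\,,\cdot\}_0$ is the bracket $\pi_0$. The term with indices $i,j$ involves only $D_i,\dots,D_{j+p}$. As $J(\pi)=0$, every monomial $D_a\wedge D_b\wedge D_c$ ($a<b<c$) of $J(\chi)$ therefore has $c-a\le N$. Let $J^\chi_{ijk}$ be the coefficients of $J(\chi)$ in the frame $\na_i$, and choose a non-zero one, if there is any, with $k-i$ maximal. The part of $J(\chi)$ containing both $D_i$ and $D_{k+p}$ is
\[
\xi_0\xi_p\,D_i\wedge\Big(\sum_{i<j<k}J^\chi_{ijk}\na_j\Big)\wedge D_{k+p}\neq0 .
\]
Hence $k+p-i\le N$, that is, $k-i\le n$.
\end{proof}

\section{Classification of multiplicative PVA of arbitrary order in one variable}

\begin{theorem}\label{th5.1}
Let $\V$ be an algebra of difference functions satisfying (H). The $\la$-bracket \eqref{e1.1} is Poisson if and only if it is of general type or, for some $g$ and $\xi$, belongs to one of the families (A), (B), (C).
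\end{theorem}
\begin{proof}
We first record the properties of weights. For any $X$ we have
\begin{equation}\label{e5.1}
\sum_l\na_l(X)z^l=\xi^*\sum_lD_l(X)z^l .
\end{equation}
So if $X\neq0$ has weight $\tau$, then $\xi^*\mid\tau$ and $\sum_lD_l(X)z^l=(\tau/\xi^*)X$. By (H), two elements of the same weight are proportional over $\cC$. Non-zero elements of distinct weights are linearly independent over $\cC$. Weights add under multiplication, and $S$ multiplies them by $z$.

Brackets of general type are Poisson by \eqref{e2.1}. Let $\pi$ be Poisson and not of general type, and write it in the form \eqref{e4.4}. By \eqref{e4.2} and \eqref{e5.1}, $\chi_{0n}$ has weight $1+z^n$. Adjoin indeterminates $w_i$, with $Sw_i=w_{i+1}$ and $\na_iw_j=-\delta_{ij}w_j$. In the rescaled frame $\ptl^w_i=-w_i^{-1}\na_i$ the coefficients of $\chi$ are $w_iw_j\chi_{ij}$, and the leading one is a quasiconstant.

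By Proposition \ref{prop4.3}, we may apply Proposition \ref{prop3.1} to $\chi$ in this frame. It shows that $w_0w_m\chi_{0m}$ is a quasiconstant, i.e.\ $\chi_{0m}$ has weight $1+z^m$, with one possible exception. In the exceptional case $n=3d$ and $w_0w_{2d}\chi_{0,2d}=\kappa w_d+\kappa'$, with quasiconstants $\kappa,\kappa'$. Then
\[
Y=-\na_d\chi_{0,2d}=\kappa w_d/(w_0w_{2d})
\]
lies in $\K$ and has weight $\theta=1-z^d+z^{2d}$, while $\chi_{0,2d}-Y$ has weight $1+z^{2d}$. Thus
\begin{equation}\label{e5.2}
\pi=\pi_R+\sum_{m=1}^n\La_m(X_m)+\La_{2d}(Y),
\end{equation}
where $X_m$ has weight $1+z^m$, $X_n\ne0$, and either $Y=0$, or $Y$ has weight $\theta$ and $n=3d$. Here $\pi_R=\pi_0$, that is, $R=\sum_kh^0_{0k}z^k/(\xi\xi^*)$. Note that $R(1)=0$, because $\xi(1)\neq0$.

Every bracket in (A), (B), (C) is constant or of the form \eqref{e5.2}. So both directions of the theorem follow once we determine which bivectors \eqref{e5.2} are Poisson.

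If $v\xi=\sum_kc_kz^k$ is a Laurent polynomial, write $\na[v]=\sum_kc_kD_k$, so that $\na[z^i]=\na_i$. For $X$ of weight $\tau$, equation \eqref{e5.1} gives $\{X,\cdot\}_0=X\,\na[\tau R]$. We compute $J(\chi)$ by \eqref{e2.1} in the frame $\ptl_i^w$. Only the term $\kappa w_d$ and its shifts contribute, and $\{w_d,\cdot\}=-w_d\sum_k\chi_{dk}\na_k$. So \eqref{e4.5} says that $J(\pi)$ is the sum of all shifts of
\begin{equation}\label{e5.3}
\sum_mX_m\,\na[(1+z^m)R]\wedge\na_0\wedge\na_m+Y\Big(\na[\theta R]-\sum_k\chi_{dk}\na_k\Big)\wedge\na_0\wedge\na_{2d}.
\end{equation}
Thus $\pi$ is Poisson if and only if, in this sum, the terms of each weight cancel.

Suppose that $Y=0$. For every $m$ with $X_m\neq0$ the condition is $(1+z^m)R\in\cC+\cC z^m$. Since $R(1)=0$, this means that
\begin{equation}\label{e5.4}
R\in\cC\cdot\frac{1-z^m}{1+z^m}.
\end{equation}
If $R=0$, we obtain (A). If $R\neq0$, then $m=n$ is the only index with $X_m\neq 0$, and we obtain (B).

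Suppose that $Y\neq0$. Since $(1+z^d)\theta=1+z^{3d}$, we have $X_{3d}=\gamma\,Y S^dY$ with $\gamma\in\cC^\times$. The weights of the terms $Y$, $X_m$, $YS^{\pm d}Y$ and $YS^iX_m$ take the values $1,2,2$ and $3$ at $z=1$. So the only term of weight $\theta$ is $Y\na[\theta R]\wedge\na_0\wedge\na_{2d}$. As before, it vanishes if and only if $R=\alpha(1-z^{2d})/\theta$ with $\alpha\in\cC$. Then $(1+z^{3d})R=\alpha(1+z^d-z^{2d}-z^{3d})$.

The terms of weight $1+z^{3d}$ are the term with $X_{3d}$ and
\[
YS^dY\,\big(-\na_{3d}\wedge\na_0\wedge\na_{2d}+\na_0\wedge\na_d\wedge\na_{3d}\big),
\]
which comes from $k=3d$ and from the shift by $d$ of $k=-d$. Their sum is
\[
(\alpha\gamma-1)\,YS^dY\,(\na_d-\na_{2d})\wedge\na_0\wedge\na_{3d},
\]
so the condition is $\alpha\gamma=1$. If $X_m\ne0$ for some $m<3d$, the term of weight $1+z^m$ again gives \eqref{e5.4}. This is impossible, because $R\neq0$ has reduced denominator $\theta$. Hence $X_m=0$ for $m<3d$. The remaining terms come from $k=4d$ and $k=-2d$. After shifting the second by $2d$, they are
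\[
\mp\,\gamma\,Y\,S^dY\,S^{2d}Y\;\na_0\wedge\na_{2d}\wedge\na_{4d},
\]
and they cancel. Replacing $Y$ by $\alpha Y$, we obtain (C).

Finally, the divisibility conditions in (A), (B), (C) hold because $\xi^*$ divides the weights, which are palindromic, and because $R\xi\xi^*$ is a Laurent polynomial.
\end{proof}

\section{Classification of multiplicative PVA of order $\le5$ in one variable}

\begin{theorem}\label{th6.1}
Let $\V$ be an algebra of difference functions satisfying (H). The multiplicative Poisson $\la$-brackets on $\V$ of order at most $5$ are exactly those of the types (i)--(viii) with these orders.
\end{theorem}
\begin{proof}
By Theorem \ref{th5.1}, it suffices to list the families (A), (B), (C) with $N=n+p\le5$, where $\xi\mid1+z^n$ and $p=\deg\xi\le n$. So $p\le2$, and $d=1$ in (C). A constant factor of $\xi$ can be moved into $g$. An element of weight $\tau$ is determined up to a constant factor by $\tau/\xi^*$, and the one-variable functions needed to write it down exist by Lemma \ref{lem2.1}.

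\emph{Let $p=1$.} Then $\xi=z-\epsilon$ with $\epsilon^n=-1$, $n\le4$, and $(1+z^n)/\xi^*=\sum_{j=1}^n\epsilon^{j-1}z^j$. So $S\Phi=F_1(u_1)\cdots F_n(u_n)$ has weight $1+z^n$. Since
\[
\na_0\wedge\na_m=(D_1-\epsilon D_0)\wedge(D_{m+1}-\epsilon D_m),
\]
we find that $-\epsilon^{-1}\La_n(S\Phi)=C_{n+1,\epsilon}$.
\begin{itemize}
\item In (A), a second index $m<n$ with $\epsilon^m=-1$ exists only for $\epsilon=-1$, $m=1$, $n=3$. This gives (ii) and (iv).
\item Family (B) exists exactly for $n\le2$, and then $R\xi\xi^*$ is a multiple of $z-z^{-1}$. This gives (iii).
\item Family (C) exists exactly for $\epsilon^2-\epsilon+1=0$. Then $\theta/\xi^*=z+\epsilon^2z^2$ and $R\xi\xi^*=\epsilon(z-z^{-1})$. Writing $Y=c^{-1}S\Psi$ and multiplying the bracket by $-c^2/\epsilon$, we get (vi) with $c\neq0$. For $c=0$, (vi) is of type (ii).
\end{itemize}

\emph{Let $p=2$ and $n=2$.} Then $\xi=1+z^2$ and $(1+z^2)/\xi^*=z^2$, so $X$ is a multiple of $F(u_2)$. In (B) we have $R\xi\xi^*=z^{-2}-z^2$. So (A) and (B) give (v).

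\emph{Let $p=2$ and $n=3$.} Then $\xi=1-\epsilon z+\epsilon^2z^2$ with $\epsilon^3=1$, and $\xi$ divides no $1+z^m$ with $m<3$. We have $(1+z^3)/\xi^*=\epsilon z^2+z^3$, so $S^2\Phi=G(u_2)F(u_3)$ has weight $1+z^3$. The bivector $\epsilon^{-2}\La_3(S^2\Phi)$ is the order 5 bracket displayed in (vii). For $\epsilon=1$ it is (viii) with $c=0$.
\begin{itemize}
\item Family (B) exists exactly for $\epsilon\neq1$, and then $R\xi\xi^*=-\epsilon^2(z^2+z-z^{-1}-z^{-2})$. Together with (A), this gives (vii).
\item Family (C) exists exactly for $\epsilon=1$. Then $\theta/\xi^*=z^2$ and $R\xi\xi^*=z-z^{-1}-z^2+z^{-2}$. Writing $Y=-c^{-1}F(u_2)$ and multiplying the bracket by $c^2$, we get (viii) with $c\neq0$. \qedhere
\end{itemize}
\end{proof}

\end{document}
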